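\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Radius of Elastic Manifolds: A Short Proof]
{A Short Proof of the Radius Bounds for Self-Repelling Elastic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mueller and Neuman on
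the effective radius $R_N$ of the self-repelling $\R^d$-valued Gaussian free
field on $[-N,N]^d\cap\Z^d$. For $d=2$ the radius is of order $N$ up to
logarithmic factors, and for $d\ge3$ it lies between constant multiples of $N$
and $N^{d/2}$. One argument covers all $d\ge2$ and both bounds, with the same
dependence on the temperature and the repulsion strength as in the original
theorem. It needs no random walk estimates, and it lowers the power of
$\log N$ in the two-dimensional upper bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A self-repelling elastic manifold is a random map from a lattice cube into
Euclidean space. Springs hold the images of neighboring sites together, while
a penalty discourages any two images from being close. Kantor, Kardar and
Nelson \cite{KKN86,KKN87} proposed such models for polymerized membranes. When
the domain and the range have the same dimension $d$, Flory's heuristic
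predicts that the image of a cube of side $N$ has size of order $N$.

Mueller and Neuman \cite{MN23} proved this prediction for $d=2$ up to
logarithmic factors. For $d\ge3$ they obtained a lower bound of order $N$ and
an upper bound of order $N^{d/2}$. Their method is to bound the partition
function from below by adding a drift and applying Jensen's inequality. In
earlier work on moving polymers \cite{MNmoving} they credit this strategy to
Bolthausen \cite{Bol90}. It has also been applied to manifolds with a range of
lower dimension \cite{MNlow}, to fractional Brownian motion \cite{CKMX} and to
polyelectrolytes \cite{ML}.

The proof in \cite{MN23}, which is the only one we know of, is long because of
the estimates needed to carry out this strategy. Here we keep the strategy and
replace each of those estimates by an argument of a few lines. No result from
the papers above is used.

\subsection{Setup}

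Fix $d\ge2$ and $\beta,\gamma>0$. For an integer $N\ge3$ put
\[
S_N=[-N,N]^d\cap\Z^d,\qquad n=|S_N|=(2N+1)^d .
\]
For functions $\f,\g$ on $S_N$ with values in $\R^d$ or in $\R$, let
\[
H(\f,\g)=\sum_{\x\sim\y}\big(\f(\x)-\f(\y)\big)\cdot\big(\g(\x)-\g(\y)\big),
\qquad H(\f)=H(\f,\f),
\]
where each nearest neighbor edge of $S_N$ is counted once. Let $\V$ be the
space of maps $\bu:S_N\to\R^d$ with $\sum_\x\bu(\x)=\0$. The discrete Gaussian
free field with Neumann boundary conditions is the probability measure $P_N$ on
$\V$ whose Lebesgue density is proportional to $e^{-\beta H(\bu)}$. Expectation
under $P_N$ is denoted by $E$.

With $B=[-\frac12,\frac12]^d$, the local time and the repulsion energy are
\[
\ell_N(\z,\bu)=\sum_{\x\in S_N}\mathbf{1}_{\bu(\x)+B}(\z),\qquad
L(\bu)=\int_{\R^d}\ell_N(\z,\bu)^2\,d\z .
\]
The law $Q_N$ of the self-repelling manifold and its partition function $Z_N$
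are given by
\[
dQ_N=Z_N^{-1}e^{-\gamma L(\bu)}\,dP_N,\qquad Z_N=E\big[e^{-\gamma L(\bu)}\big].
\]
The effective radius is the Euclidean diameter of the image,
\[
R_N=\max_{\x,\y\in S_N}\|\bu(\x)-\bu(\y)\| .
\]

\subsection{Statement of the main result}

\begin{theorem}\label{th:main}
There exist $\eps_0,K_0>0$, depending on $d$ alone, such that for every
$\beta,\gamma>0$ the $Q_N$-probability of the following event tends to $1$ as
$N\to\infty$.
\begin{itemize}
\item[\textbf{(i)}] For $d=2$,
\[
\eps_0\Big(\frac{\gamma}{\beta+\gamma}\Big)^{1/2}N(\log N)^{-1/2}
\le R_N\le K_0\Big(\frac{\beta+\gamma}{\beta}\Big)^{1/2}N\log N .
\]
\item[\textbf{(ii)}] For $d\ge3$,
\[
\eps_0\Big(\frac{\gamma}{\beta+\gamma}\Big)^{1/d}N
\le R_N\le K_0\Big(\frac{\beta+\gamma}{\beta}\Big)^{1/2}N^{d/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{MN23}, except that the upper bound in (i) has
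$\log N$ in place of $(\log N)^{3/2}$. If the constants may depend on $\beta$
and $\gamma$ in an unspecified way, a few more lines give
$cN\le R_N\le CN(\log N)^{1/2}$ for $d=2$. This is shown in
Appendix \ref{appendix}, which the proof of Theorem \ref{th:main} does not use.
\end{remark}

\subsection{Outline of the proof}

There are three steps.
\begin{enumerate}
\item In Section \ref{sec-part} we bound $Z_N$ from below by translating the
field by the identity map. The elastic cost of the translation is the number of
edges, and the expected repulsion is controlled by the fact that unit cubes
tile $\R^d$. These two observations replace the Fourier analysis of the drift
and the estimates of Gaussian lattice sums in \cite[Sections 2--4]{MN23}.
\item In Section \ref{sec-tail} one exponential moment shows that a Flory-type
energy of $R_N$ is at most $2F$ with high probability whenever
$Z_N\ge e^{-F}$. This gives both bounds on $R_N$. It combines the
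Cauchy--Schwarz and union bound arguments of \cite[Sections 5--6]{MN23}.
\item Both steps use bounds on the variance of increments, which we read off
from the cosine basis in Section \ref{sec-var}. In \cite[Section 7]{MN23} such
bounds come from a reflected random walk, by way of Poisson tails, Bessel
asymptotics and a coupling.
\end{enumerate}

To treat all dimensions together we set
\[
\kappa_N=\begin{cases}\log N,& d=2,\\ 1,& d\ge3.\end{cases}
\]
Note that $\kappa_N^{d/2}=\kappa_N\ge1$ in both cases. The constants $C_1,C_2$
below depend only on $d$.

\section{Lower Bound on the Partition Function}\label{sec-part}

The goal of this section is the following estimate.

\begin{prop}\label{prop-z}
We have $\log Z_N\ge-C_2(\beta+\gamma)\kappa_N\,n$.
\end{prop}

We need one fact about the free field, whose proof is deferred to
Section \ref{sec-var}.

\begin{prop}\label{prop-var}
For distinct $\x,\y\in S_N$, the increment $\bu(\x)-\bu(\y)$ has law
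$N(\0,\sigma_{\x\y}^2I_d)$ under $P_N$, where
\[
\frac{1}{4d\beta}\le\sigma_{\x\y}^2\le\sigma_N^2:=\frac{C_1\kappa_N}{\beta}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-z}]
The map $\id(\x)=\x$ lies in $\V$, and $H(\id)$ is the number of edges of
$S_N$, which is at most $dn$. The change of variables $\bu\mapsto\bu+\id$ gives
\[
Z_N=e^{-\beta H(\id)}\,E\big[e^{-2\beta H(\bu,\id)-\gamma L(\bu+\id)}\big].
\]
Since $H(\bu,\id)$ is linear in $\bu$, it has mean zero. By Jensen's
inequality,
\begin{equation}\label{jensen}
\log Z_N\ge-\beta dn-\gamma\,E\big[L(\bu+\id)\big].
\end{equation}

Let $h(\bv)$ be the volume of $B\cap(B+\bv)$. Expanding the square in the
definition of $L$, we get
\begin{equation}\label{pairs}
L(\bu+\id)=n+\sum_{\x\ne\y}h\big(\bu(\x)-\bu(\y)+\x-\y\big),
\end{equation}
where the sum is over ordered pairs in $S_N$. The integer translates of the
cube $B+\bv$ tile $\R^d$, so
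\begin{equation}\label{tiling}
\sum_{\z\in\Z^d}h(\bv+\z)=1\qquad\text{for every }\bv\in\R^d .
\end{equation}

Let $\G$ have law $N(\0,\sigma_N^2I_d)$. By Proposition \ref{prop-var}, for
$\x\ne\y$ the density of $\bu(\x)-\bu(\y)$ is everywhere at most the density of
$\G$ multiplied by
\[
(\sigma_N/\sigma_{\x\y})^d\le A:=(4dC_1)^{d/2}\kappa_N .
\]
We may therefore replace every increment in \eqref{pairs} by the same vector
$\G$, at the price of a factor $A$, and then apply \eqref{tiling}:
\[
E\big[L(\bu+\id)\big]
\le n+A\sum_{\x\in S_N}E\Big[\sum_{\y\in\Z^d}h(\G+\x-\y)\Big]=(1+A)\,n .
\]
Inserting this in \eqref{jensen} proves the claim with
$C_2=d+(4dC_1)^{d/2}$.
\end{proof}

\section{Large and small distance tail estimates}\label{sec-tail}

Define
\[
\Phi_N(r)=\frac{r^2}{4\sigma_N^2}+\frac{\gamma n^2}{(r+1)^d},\qquad r\ge0 .
\]
As in Flory's heuristic, the first term penalizes a large radius and the second
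a small one.

\begin{prop}\label{prop-tail}
If $Z_N\ge e^{-F}$, then
$Q_N\big[\Phi_N(R_N)>2F\big]\le2^{d/2}n^2e^{-F}$.
\end{prop}

\begin{proof}
The function $\ell_N(\cdot,\bu)$ has integral $n$ and vanishes outside a cube
of side $R_N+1$. By the Cauchy--Schwarz inequality,
$L(\bu)\ge n^2/(R_N+1)^d$. Hence
\begin{align*}
E^{Q_N}\big[e^{\Phi_N(R_N)}\big]
&=Z_N^{-1}E\big[e^{\Phi_N(R_N)-\gamma L(\bu)}\big]
\le e^F\,E\big[e^{R_N^2/(4\sigma_N^2)}\big]\\
&\le e^F\sum_{\x\ne\y}E\big[e^{\|\bu(\x)-\bu(\y)\|^2/(4\sigma_N^2)}\big].
\end{align*}
By Proposition \ref{prop-var}, each term of the sum equals
$(1-\sigma_{\x\y}^2/(2\sigma_N^2))^{-d/2}$, which is at most $2^{d/2}$.
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop-z} we can take $F=C_2(\beta+\gamma)\kappa_Nn$ in
Proposition \ref{prop-tail}. Then $n^2e^{-F}\to0$, so with $Q_N$-probability
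tending to $1$ both terms of $\Phi_N(R_N)$ are at most $2F$. This means that
\[
R_N^2\le8C_1C_2\,\frac{\beta+\gamma}{\beta}\,\kappa_N^2\,n
\qquad\text{and}\qquad
(R_N+1)^d\ge\frac{1}{2C_2}\,\frac{\gamma}{\beta+\gamma}\,\frac{n}{\kappa_N}.
\]
Since $n\le(3N)^d$, the first inequality gives the upper bounds in (i) and (ii)
with $K_0=(8\cdot3^dC_1C_2)^{1/2}$. Since $n\ge(2N)^d$, the second gives
$R_N+1\ge2r_N$, where
\[
r_N=\eps_0\Big(\frac{\gamma}{\beta+\gamma}\Big)^{1/d}N\kappa_N^{-1/d},
\qquad \eps_0=(2C_2)^{-1/d}.
\]
For large $N$ we have $r_N\ge1$, and so $R_N\ge r_N$. This is the lower bound
in (i) and (ii).
\end{proof}

\section{Proof of Proposition \ref{prop-var}}\label{sec-var}

The quantity $2\beta\sigma_{\x\y}^2$ is the effective resistance between $\x$
and $\y$ in $S_N$. Its spectral formula \eqref{spectral} below is classical
(see Wu \cite{Wu}), as is its order of magnitude on grids (see
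\cite{CRRST}, and \cite{RFF} for eigenvalue estimates on tori). We include the
whole computation.

\begin{proof}[Proof of Proposition \ref{prop-var}]
Put $M=2N+1$. For $0\le j<M$ let
\[
\phi_j(t)=c_j\cos\frac{\pi j(t+N+\frac12)}{M},
\]
where $c_0=M^{-1/2}$ and $c_j=(2/M)^{1/2}$ for $j\ge1$. These functions satisfy
the Neumann conditions $\phi_j(\pm(N+1))=\phi_j(\pm N)$, and
\[
2\phi_j(t)-\phi_j(t-1)-\phi_j(t+1)=4\sin^2\Big(\frac{\pi j}{2M}\Big)\phi_j(t).
\]
They have unit norm on $\{-N,\dots,N\}$ and distinct eigenvalues, so they form
an orthonormal eigenbasis for the graph Laplacian of this path. Consequently
the products $\varphi_\bk(\x)=\prod_{i=1}^d\phi_{k_i}(x_i)$, for
$\bk\in\{0,\dots,M-1\}^d$, form an orthonormal basis of $\R^{S_N}$ that
diagonalizes $H$, with eigenvalues
$\lambda_\bk=\sum_{i=1}^d4\sin^2(\pi k_i/(2M))$. As $\sin(\pi s/2)\ge s$ on
$[0,1]$, we have
\begin{equation}\label{eigen}
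\varphi_\bk(\x)^2\le\frac{2^d}{M^d},\qquad
\frac{4\|\bk\|_\infty^2}{M^2}\le\lambda_\bk\le4d .
\end{equation}

Under $P_N$ the $d$ components of $\bu$ are independent. The coefficients of
each along the $\varphi_\bk$ with $\bk\ne\0$ are independent centered Gaussians
with variances $(2\beta\lambda_\bk)^{-1}$, and the coefficient along the
constant $\varphi_\0$ is zero. So $\bu(\x)-\bu(\y)$ has law
$N(\0,\sigma_{\x\y}^2I_d)$ with
\begin{equation}\label{spectral}
\sigma_{\x\y}^2=\frac{1}{2\beta}\sum_{\bk\ne\0}
\frac{\big(\varphi_\bk(\x)-\varphi_\bk(\y)\big)^2}{\lambda_\bk}.
\end{equation}

By Parseval's identity for $\mathbf{1}_{\{\x\}}-\mathbf{1}_{\{\y\}}$, the
numerators in \eqref{spectral} add up to $2$. Since $\lambda_\bk\le4d$, we get
$\sigma_{\x\y}^2\ge1/(4d\beta)$.

For the upper bound, note that $(r+1)^d-r^d\le2^dr^{d-1}$ indices have
$\|\bk\|_\infty=r$ when $1\le r\le2N$. Thus \eqref{eigen} gives
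\[
\sigma_{\x\y}^2\le\frac{1}{2\beta}\cdot\frac{2^{d+2}}{M^d}
\sum_{r=1}^{2N}2^dr^{d-1}\frac{M^2}{4r^2}
=\frac{4^d}{2\beta}\,M^{2-d}\sum_{r=1}^{2N}r^{d-3}.
\]
The last sum is at most $M^{d-2}$ if $d\ge3$, and at most
$1+\log(2N)\le3\log N$ if $d=2$. Hence $C_1=2\cdot4^d$ works.
\end{proof}

\appendix
\section{Sharper bounds in two dimensions}\label{appendix}

\begin{prop}
Let $d=2$. There exist $c,C>0$, depending on $\beta$ and $\gamma$, such that
\[
\lim_{N\to\infty}Q_N\big[cN\le R_N\le CN(\log N)^{1/2}\big]=1 .
\]
\end{prop}

\begin{proof}
Let $\x,\y\in S_N$ with $r=\|\x-\y\|_\infty\ge1$. By \eqref{spectral}, the
function
\[
f=\sum_{\bk\ne\0}\lambda_\bk^{-1}\big(\varphi_\bk(\x)-\varphi_\bk(\y)\big)\varphi_\bk
\]
satisfies $f(\x)-f(\y)=H(f)=2\beta\sigma_{\x\y}^2$. The Cauchy--Schwarz
inequality along a shortest path from $\x$ to $\y$ gives
$(f(\x)-f(\y))^2\le2rH(f)$. Therefore $\sigma_{\x\y}^2\le r/\beta$.

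The function $h$ is at most $1$ and vanishes outside $(-1,1)^2$. Applying the
Gaussian tail bound in a coordinate with $|x_i-y_i|=r$, we see that the
$(\x,\y)$ term of \eqref{pairs} has expectation at most
$e^{-\beta(r-1)^2/(2r)}$. For each $\x$ there are at most $8r$ such sites $\y$,
so
\[
E\big[L(\bu+\id)\big]\le bn,\qquad
b=1+\sum_{r\ge1}8r\,e^{-\beta(r-1)^2/(2r)}<\infty .
\]
By \eqref{jensen}, Proposition \ref{prop-tail} applies with
$F=(2\beta+\gamma b)n$. With $Q_N$-probability tending to $1$ we then have
$R_N^2\le8\sigma_N^2F$ and $(R_N+1)^2\ge\gamma n^2/(2F)$, which proves the
claim.
\end{proof}

\end{document}
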